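# Calabi's extension theorem for arbitrary targets, and holomorphic isometries with conformal factors of mixed sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Yuan proved extension and rigidity for local holomorphic maps into projective spaces satisfying $\sum\lambda_aF_a^*\omega_{FS}=\omega_M$. They assumed that the source metric has potential $\log h$ with $h$ an irreducible polynomial, and that the real factors $\lambda_a$ admit no rational cancellation. We prove extension, and finiteness up to congruence, for every real-analytic source. For arbitrary real factors we determine exactly which components have these properties. We also obtain rigidity for new classes of sources. The proofs rest on two results of independent interest. First, Calabi's extension theorem holds for every complete real-analytic Kähler target, of finite or infinite dimension. Second, analytic continuation of $\sum\lambda_aF_a^*\omega_{FS}$ is preserved when a $\mathbb Q$-linear map is applied to the factors.

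## 1. Introduction

Throughout, $M$ is a connected complex manifold of dimension $n\ge1$, $p\in M$, and $\eta$ is a real-analytic closed real $(1,1)$-form on $M$. We put $\omega_{FS}=i\partial\bar\partial\log\|Z\|^2$ and fix nonzero real numbers $\lambda_1,\dots,\lambda_m$.

A *solution* is a tuple $F=(F_a)$ of holomorphic germs $F_a:(M,p)\to\mathbb P^{d_a}$ such that
$$\sum_{a=1}^m\lambda_aF_a^*\omega_{FS}=\eta .\tag{1}$$
The dimensions $d_a$ are finite but not prescribed. Two germs into projective spaces are *congruent* if they differ by a projective unitary isomorphism between the linear spans of their images.

An index $a$ is *cancelling* if there is a relation $\sum_b n_b\lambda_b=0$ with all $n_b\in\mathbb Z_{\ge0}$ and $n_a>0$. Otherwise it is *noncancelling*. For example, if $\lambda=(1,\sqrt2,-\sqrt2)$, only the first index is noncancelling.

### Previous results

Calabi [Ca] proved that a germ of a holomorphic isometry from a real-analytic Kähler manifold into a complete simply connected complex space form continues along every path. The space form may have infinite dimension. Through Segre and Veronese maps, this covers (1) when the factors are positive and commensurable. That reduction fails for incommensurable factors [HY, Remark 6.1]. Extension theorems adapted to Bergman metrics are due to Mok [Mo] and to Ebenfelt, Treuer and Xiao [ETX].

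For factors of mixed sign the main result is due to Huang and Yuan. Their arithmetic hypothesis is equivalent to the one stated here.

**Theorem** ([HY, Theorem 1.1]). *Suppose that every index is noncancelling, that $M$ is simply connected, and that $\eta$ is Kähler. Suppose that in some chart $\eta=i\partial\bar\partial\log h(z,\bar z)$, where $h$ is an irreducible polynomial without nonconstant pure terms and $h(z,\bar z)>0$. If the components of a solution are nonconstant, they extend to $M$, and $F_a^*\omega_{FS}=m_a\eta$ with positive integers $m_a$.*

They also treat irreducible compact Hermitian symmetric sources [HY, Theorem 1.2]. Ebenfelt [Eb] studied rational factors when the source is a projective space.

For irreducible bounded symmetric sources of dimension at least two and bounded symmetric targets, componentwise rigidity with positive factors was completed in 2026 by Yuan and Zhang [YZ] and by Xiao. Xiao [Xi] proved it for mixed signs when every index is noncancelling, extending a result of Cheng, Hao, Yuan and Zhang for balls. All these mixed-sign results concern source metrics of an algebraic nature.

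### New results

Our main theorem needs no algebraicity or positivity of $\eta$, and it applies one index at a time.

**Theorem A.** *Let $(M,\eta)$ and $\lambda$ be arbitrary, and let $a$ be a noncancelling index.*

1. *For every solution $F$, the germ $F_a$ continues holomorphically along every path starting at $p$. In particular it extends to $M$ if $M$ is simply connected.*
2. *As $F$ ranges over all solutions, in all target dimensions, $F_a$ ranges over finitely many congruence classes.*

*Conversely, if a solution exists, both assertions fail for every cancelling index.*

Proportionality of $F_a^*\omega_{FS}$ to $\eta$ cannot hold for all sources. The potential $\log(1+|z|^2)+\log(1+2|z|^2)$ on $\mathbb P^1$ is a counterexample. It does hold well beyond the known cases.

**Theorem B.** *Let $\eta$ be Kähler, let $F$ be a solution, and let $a$ be noncancelling. Then $F_a^*\omega_{FS}=m_a\eta$ for an integer $m_a\ge0$ in each of the following cases.*

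- (a) *In some chart at $p$, $\eta=i\partial\bar\partial\log h(z,\bar z)$ for an irreducible polynomial $h$ that is positive near $p$.*
- (b) *$M\subset\mathbb P^N$ is a projective manifold whose hyperplane class generates its Néron–Severi group modulo torsion, and $\eta=\omega_{FS}|_M$.*
- (c) *$M\subset\mathbb P^N$ is any projective manifold, and $\eta$ is the restriction of the Fubini–Study form of a generic Hermitian inner product on $\mathbb C^{N+1}$. Here generic means outside a proper real algebraic subset depending only on $M\subset\mathbb P^N$.*

*In cases (b) and (c), $F_a$ extends to $M$ even if $M$ is not simply connected. In addition:*

- (d) *Let $M$ be a flag manifold of a compact simply connected Lie group, with any invariant Kähler form $\eta$. Then $F_a$ extends to $M$ and $F_a^*\omega_{FS}$ is invariant. If all indices are noncancelling, then $F\mapsto(F_a^*\mathcal O(1))_a$ is a bijection from solutions modulo componentwise congruence onto tuples $(L_a)$ of globally generated line bundles with $2\pi\sum\lambda_ac_1(L_a)=[\eta]$.*

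Theorems A(1) and B(a) contain [HY, Theorem 1.1]. Case (b) includes the irreducible compact Hermitian symmetric spaces in their minimal embeddings, and also all smooth complete intersections of dimension at least three.

The first ingredient removes the space form hypothesis from Calabi's theorem. We allow the target $N$ to be modelled on a complex Hilbert space $\mathcal H$ of any dimension. A *real-analytic Kähler form* on $N$ is locally $i\partial\bar\partial\psi$, where $\psi$ is real analytic and its Levi form at each point is an inner product equivalent to that of $\mathcal H$. *Complete* means that the length metric induces the topology and is complete. In finite dimensions these are the usual notions.

**Theorem C.** *Let $(N,\omega_N)$ be a complete real-analytic Kähler manifold, of finite or infinite dimension. Every holomorphic germ $f:(M,p)\to N$ with $f^*\omega_N=\eta$ continues holomorphically along every path starting at $p$.*

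The second ingredient removes the negative signs. Following Umehara [Um], a function has *finite rank* if it is a finite sum $\sum f_j\bar g_j$ with $f_j,g_j$ holomorphic. Call a $(1,1)$-form *logarithmic* if it is locally $i\partial\bar\partial\log(P/Q)$ with $P,Q$ positive and of finite rank. Logarithmic forms are stable under holomorphic pull-back and integer linear combinations. Fubini–Study forms and Bergman forms of bounded symmetric domains are logarithmic.

**Theorem D.** *Let $\theta_1,\dots,\theta_m$ be germs of logarithmic forms at $p$, and let $\theta_0=i\partial\bar\partial P$ for a real germ $P$ of finite rank. Suppose that $\theta_0+\sum\lambda_a\theta_a=\eta$ near $p$. Then, for every $\mathbb Q$-linear map $\sigma:\mathbb R\to\mathbb R$, the germs*
$$\theta_0\qquad\text{and}\qquad\sum_a\sigma(\lambda_a)\theta_a$$
*continue real-analytically along every path starting at $p$. If $\eta=0$, both germs vanish.*

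To my knowledge Theorems A–D are new, apart from the special cases credited above and two further points. The converse in Theorem A uses the construction of [HY, Example 6.2]. The vanishing assertion in Theorem D rests on a classical lemma about logarithmic differentials, and related comparisons of vanishing orders occur in [HY, Xi].

Theorem 5.2 extends A(1) to products of compact, noncompact and flat factors. Section 8 treats infinite-dimensional targets and gives an index-by-index form of Xiao's theorem.

## 2. Preliminaries

For $U\subset\mathbb C^n$ put $U^*=\{\bar z:z\in U\}$. A real-analytic closed real $(1,1)$-form $\theta$ is locally $i\partial\bar\partial u(z,\bar z)$, with $u(z,\xi)$ holomorphic on some $U\times U^*$. Its *normalized kernel* at $o\in U$ is
$$u^o(z,\xi)=u(z,\xi)-u(z,\bar o)-u(o,\xi)+u(o,\bar o).$$
This is the polarization of Calabi's diastasis. Its Taylor series consists of the mixed terms of $u$. Hence it depends only on $\theta$ and $o$, is linear in $\theta$, determines the germ of $\theta$, and commutes with holomorphic pull-back. The same holds on Hilbert manifolds.

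We use **Calabi's rigidity theorem**: two germs into finite-dimensional projective spaces with the same pull-back of $\omega_{FS}$ are congruent. No immersion hypothesis is needed. Indeed, after unitary transformations the germs are $[1:f]$ and $[1:g]$ with $f(p)=g(p)=0$. Equality of normalized kernels gives $\langle f(z),f(w)\rangle=\langle g(z),g(w)\rangle$. Thus $f(z)\mapsto g(z)$ defines a linear isometry of the spans.

For positive integers $w_a$, the **Segre–Veronese map**
$$s:\prod_a\mathbb P^{d_a}\to\mathbb P^D,\qquad([Z_a])_a\mapsto\Big[\bigotimes_aZ_a^{\otimes w_a}\Big]$$
is a closed embedding, and $s^*\omega_{FS}=\sum w_a\operatorname{pr}_a^*\omega_{FS}$.

## 3. Proof of Theorem C

The key is a lower bound for the radius of convergence of an isometry, obtained by Cauchy's method of majorants.

**Lemma 3.1.** *Given $n$ and $C,R,\varepsilon>0$, there is $r>0$ with the following property. Let*
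$$\Psi(y,\bar v)=\sum_{j,k\ge1}T_{jk}(y,\dots,y;v,\dots,v),\qquad \Phi(z,\bar w)=\sum_{\alpha,\beta}\phi_{\alpha\beta}z^\alpha\bar w^\beta ,$$
*where $T_{jk}$ is a form on a Hilbert space $\mathcal H$, linear in its first $j$ arguments and antilinear in its last $k$. Assume*
$$T_{11}(y;y)\ge\|y\|^2,\qquad\|T_{jk}\|\le CR^{j+k},\qquad|\phi_{\alpha\alpha}|\le CR^{2|\alpha|}.$$
*Then every holomorphic germ $f=\sum f_\alpha z^\alpha:(\mathbb C^n,0)\to(\mathcal H,0)$ with $\Psi(f(z),\overline{f(w)})=\Phi(z,\bar w)$ satisfies $\sum\|f_\alpha\|r^{|\alpha|}\le\varepsilon$.*

*Proof.* Put $a_\alpha=\|f_\alpha\|$ and define formal series
$$A=\sum_{|\alpha|\ge1}a_\alpha z^\alpha,\qquad\sum_\alpha b_\alpha z^\alpha=\sum_{j\ge2}(RA)^j .$$
Write $[\,\cdot\,]_\alpha$ for the coefficient of $z^\alpha$. The contribution of $T_{jk}$ to the coefficient of $z^\alpha\bar w^\alpha$ in $\Psi(f(z),\overline{f(w)})$ has modulus at most $C[(RA)^j]_\alpha[(RA)^k]_\alpha$. The contribution of $T_{11}$ is $T_{11}(f_\alpha;f_\alpha)\ge a_\alpha^2$. Therefore
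$$a_\alpha^2\le CR^{2|\alpha|}+2CR\,a_\alpha b_\alpha+Cb_\alpha^2 .$$
Since $2CRa_\alpha b_\alpha\le\frac12a_\alpha^2+2C^2R^2b_\alpha^2$, we obtain
$$a_\alpha\le L\,(R^{|\alpha|}+b_\alpha),\qquad L=(4C^2R^2+2C)^{1/2}.\tag{2}$$

We may assume $\varepsilon\le\min\{1/(2R),\,1/(4LR^2)\}$. Choose $0<r<1/R$ so that $L((1-Rr)^{-n}-1)\le\varepsilon/2$, and put $S_d=\sum_{1\le|\alpha|\le d}a_\alpha r^{|\alpha|}$. Thus $S_0=0$.

Since $A$ has no constant term, the $b_\alpha$ with $|\alpha|\le d+1$ involve only the $a_\beta$ with $|\beta|\le d$. If $S_d\le\varepsilon$, then (2) gives
$$S_{d+1}\le\frac\varepsilon2+L\sum_{j\ge2}(RS_d)^j\le\frac\varepsilon2+2LR^2\varepsilon^2\le\varepsilon .$$
The lemma follows by induction. ∎

*Proof of Theorem C.* It suffices to treat piecewise smooth paths $\gamma:[0,1]\to M$. The monodromy theorem then gives a holomorphic map on the universal cover, and hence continuation along all paths.

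The set of $t$ such that $f$ continues along $\gamma|_{[0,t]}$ is a relatively open interval in $[0,1]$ containing $0$. Suppose it contains $[0,T)$, with $0<T\le1$. We show that it contains $T$.

Let $f_t$ be the continued germ at $\gamma(t)$. By analyticity, $f_t^*\omega_N=\eta$. Hence the curve $q_t=f_t(\gamma(t))$ has bounded speed. By completeness it converges to a point $q\in N$ as $t\to T$.

Take charts centred at $\gamma(T)$ and $q$. Choose $\rho,\kappa>0$ such that:

- polarized potentials of $\eta$ and $\omega_N$ are holomorphic and bounded on the products of the balls of radius $2\rho$;
- the Levi form of the potential of $\omega_N$ is at least $\kappa\|\cdot\|^2$ on the ball of radius $2\rho$.

For $t$ close to $T$, the points $\gamma(t)$ and $q_t$ lie in the balls of radius $\rho$. Translate these points to the origins. Let $\Phi_t$ and $\Psi_t$ be the normalized kernels of $\eta/\kappa$ and $\omega_N/\kappa$ there. Then
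$$\Psi_t(f_t(z),\overline{f_t(w)})=\Phi_t(z,\bar w).$$

By Cauchy's estimates, the part of $\Psi_t$ of bidegree $(j,k)$ has norm at most $C_0\rho^{-j-k}$, with $C_0$ independent of $t$. By the polarization inequality, passing to the associated multilinear form increases the norm by a factor of at most $(j^j/j!)(k^k/k!)\le e^{j+k}$. Cauchy's estimates bound the coefficients of $\Phi_t$ similarly. So Lemma 3.1 applies with $\varepsilon=\rho/2$ and with $C,R$ independent of $t$.

Consequently $f_t$ extends, with values in the chart of $N$, to a polydisc about $\gamma(t)$ whose radius is independent of $t$. For $t$ close enough to $T$, this polydisc contains $\gamma([t,T])$. Thus $f$ continues along $\gamma|_{[0,T]}$. ∎

## 4. Proof of Theorem D

We use the following result, which goes back to Ax [Ax].

**Lemma 4.1** (Rosenlicht [Ro, Proposition 4]). *Let $E\subset E'$ be fields of characteristic zero, and let $\beta_1,\dots,\beta_s\in E$ be linearly independent over $\mathbb Q$. Let $v\in E'$ and $S_1,\dots,S_s\in E'\setminus\{0\}$. If $dv+\sum\beta_j\,dS_j/S_j=0$ in the module of Kähler differentials $\Omega_{E'/E}$, then $v,S_1,\dots,S_s$ are algebraic over $E$.*

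In the next two lemmas, $\beta_1,\dots,\beta_s$ are real numbers that are linearly independent over $\mathbb Q$. Put $E=\operatorname{Frac}\mathbb C[[\xi]]$, where $\xi=(\xi_1,\dots,\xi_n)$. For a field $k\supset\mathbb C$, let $kE$ denote the compositum of $k$ and $E$ in $\operatorname{Frac}k[[\xi]]$.

**Lemma 4.2.** *Let $v_0,\dots,v_s\in k[[\xi]]$ have zero constant terms. Suppose that $v_0,e^{v_1},\dots,e^{v_s}\in kE$ and $v_0+\sum_{j\ge1}\beta_jv_j=0$. Then every $v_j$ lies in $\mathbb C[[\xi]]$.*

*Proof.* Let $(t_\nu)$ be a transcendence basis of $k/\mathbb C$, and let $\delta_\nu=\partial/\partial t_\nu$ be the corresponding derivations of $k$. They act coefficientwise on $k[[\xi]]$, and hence on its fraction field. They kill $E$ and preserve $kE$.

Since $kE$ is algebraic over $E((t_\nu)_\nu)$, the differentials $dt_\nu$ span $\Omega_{kE/E}$. The $\delta_\nu$ are dual to them. So an element of $\Omega_{kE/E}$ vanishes if its contraction with every $\delta_\nu$ vanishes.

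Put $S_j=e^{v_j}$ for $j\geq1$. The contraction of $dv_0+\sum\beta_j\,dS_j/S_j$ with $\delta_\nu$ is $\delta_\nu(v_0+\sum\beta_jv_j)=0$. By Lemma 4.1, $v_0$ and the $S_j$ are algebraic over $E$, and so they are killed by all $\delta_\nu$.

Thus every coefficient of every $v_j$ is killed by all $\delta_\nu$. Such an element of $k$ is algebraic over $\mathbb C$, hence lies in $\mathbb C$. ∎

For polydiscs $U,V\subset\mathbb C^n$, let $\mathcal R(U,V)$ be the field of quotients of finite sums $\sum f_\nu(z)g_\nu(\xi)$, with $f_\nu\in\mathcal O(U)$ and $g_\nu\in\mathcal O(V)$. A tuple $(u_0,\dots,u_s)$ of holomorphic functions on $U\times V$ is *admissible* if
$$u_0,\ e^{u_1},\dots,e^{u_s}\in\mathcal R(U,V).$$
Adding to any $u_j$ a holomorphic function of $z$ alone, or of $\xi$ alone, preserves admissibility.

**Lemma 4.3.** *Let $U\subset B$ and $V$ be polydiscs, and let $\xi_0\in V$. Let $(u_j)$ be admissible on $U\times V$, with $u_j(z,\xi_0)\equiv0$ for all $j$. Put $\Phi=u_0+\sum_{j\ge1}\beta_ju_j$.*

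- (a) *If $\Phi=0$, every $u_j$ is independent of $z$.*
- (b) *If $\Phi$ extends holomorphically to $B\times V$, then $(u_j)$ extends to an admissible tuple on $B\times V$.*

*Proof.* We may take $\xi_0=0$. Put
$$K=\operatorname{Frac}\mathcal O(B)\subset L=\operatorname{Frac}\mathcal O(U),$$
and let $k$ be an algebraic closure of $L$. Taylor expansion in $\xi$ embeds $\mathcal O(U\times V)$ in $k[[\xi]]$ and $\mathcal R(U,V)$ in $kE$. Part (a) now follows from Lemma 4.2. We prove (b) in three steps.

*Step 1: the Taylor coefficients of the $u_j$ lie in $K$.* Let $\tau\in\operatorname{Aut}(k/K)$ act coefficientwise. It fixes $E$ pointwise and preserves $kE$. It also fixes $\Phi$, whose coefficients lie in $\mathcal O(B)$. Lemma 4.2 therefore applies to $v_j=\tau u_j-u_j$. So every coefficient $x$ of any $u_j$ satisfies
$$\tau x-x\in\mathbb C\qquad\text{for all }\tau\in\operatorname{Aut}(k/K).\tag{3}$$

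If $x$ were transcendental over $K$, we could complete it to a transcendence basis and find $\tau$ with $\tau x=2x$. This contradicts (3). Thus $x$ is algebraic over $K$, and its orbit is finite.

By (3), $\tau^\ell x=x+\ell(\tau x-x)$ for all $\ell\ge1$. Hence $\tau x=x$ for every $\tau$. Every conjugate of $x$ over $K$ has the form $\tau x$, so $x\in K$.

*Step 2: $u_0,e^{u_1},\dots,e^{u_s}$ lie in $\mathcal R(B,V)$.* Let $S$ be one of these functions. By Step 1, $S\in K[[\xi]]$. Write $QS=P$, where
$$Q=\sum q_\nu(z)g_\nu(\xi)\ne0,\qquad P=\sum p_\nu(z)h_\nu(\xi)$$
are finite sums with $q_\nu,p_\nu\in\mathcal O(U)$ and $g_\nu,h_\nu\in\mathcal O(V)$.

Choose a $K$-linear map $\varphi:L\to K$ that does not vanish on some Taylor coefficient of $Q$. Applying $\varphi$ coefficientwise gives
$$\Big(\sum\varphi(q_\nu)g_\nu\Big)S=\sum\varphi(p_\nu)h_\nu ,$$
and the factor in parentheses is nonzero. Clearing the finitely many denominators shows that $S\in\mathcal R(B,V)$.

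*Step 3: there are no zeros or poles.* The functions $u_0$ and $S_j=e^{u_j}$ ($j\geq 1$) are now meromorphic on $B\times V$. By the identity theorem,
$$d\Phi=du_0+\sum_j\beta_j\,dS_j/S_j$$
holds there.

Let $D\subset B\times V$ be an irreducible hypersurface. Integrate this identity over a small circle in a disc transverse to $D$ at a generic point. The exact forms contribute zero, so $\sum\beta_j\operatorname{ord}_DS_j=0$. By linear independence, all these orders vanish.

Thus each $S_j$ is holomorphic and nowhere zero on the simply connected set $B\times V$. Its logarithm $u_j$ extends holomorphically, and so does $u_0=\Phi-\sum\beta_ju_j$. ∎

*Proof of Theorem D.* Let $\beta_1,\dots,\beta_s$ be a $\mathbb Z$-basis of the subgroup of $\mathbb R$ generated by the $\lambda_a$. Write $\lambda_a=\sum_jn_{aj}\beta_j$ with $n_{aj}\in\mathbb Z$. Put $\vartheta_0=\theta_0$ and $\vartheta_j=\sum_an_{aj}\theta_a$ for $j\ge1$. Then
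$$\vartheta_0+\sum_j\beta_j\vartheta_j=\eta,\qquad\sum_a\sigma(\lambda_a)\theta_a=\sum_j\sigma(\beta_j)\vartheta_j .\tag{4}$$
It suffices to prove the assertions for each $\vartheta_j$.

Call a tuple of germs of forms at $q\in M$ *good* if it satisfies the first identity in (4) and its normalized kernels at $q$ are admissible on $U\times U^*$ for some small coordinate polydisc $U\ni q$. This notion is independent of coordinates. Our tuple is good at $p$.

If $\eta=0$, Lemma 4.3(a) shows that the normalized kernels are independent of $z$. They vanish at $z=p$, so all $\vartheta_j$ vanish.

In general, cover $M$ by coordinate polydiscs $B$ on which $\eta$ has a potential whose polarization is holomorphic on $B\times B^*$. Consider a good tuple at any point $q$ of such a polydisc $B$. Its normalized kernels $u_j$ vanish for $z=q$ and for $\xi=\bar q$. Moreover $u_0+\sum\beta_ju_j$ is the normalized kernel of $\eta$ at $q$, and so it extends to $B\times B^*$.

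Apply Lemma 4.3(b) to pass from $U\times U^*$ to $B\times U^*$. Apply it again, with the variables interchanged, to pass to $B\times B^*$. Thus the forms extend real-analytically to $B$. The extended tuple is good at every point of $B$, because renormalizing adds only functions of $z$ alone and of $\xi$ alone.

Every path can be divided into finitely many arcs, each lying in one such polydisc. This proves the theorem. ∎

## 5. Continuation with factors of mixed sign

Let $J$ be the set of noncancelling indices.

**Lemma 5.1.** *There is a $\mathbb Q$-linear map $\sigma:\mathbb R\to\mathbb Q$ such that $w_0:=\sigma(1)$ is an integer, and $w_a:=\sigma(\lambda_a)$ is a positive integer for $a\in J$ and zero for $a\notin J$.*

*Proof.* Work in the finite-dimensional $\mathbb Q$-vector space spanned by $1,\lambda_1,\dots,\lambda_m$. If $a\in J$, then $-\lambda_a$ does not lie in the cone $\sum_b\mathbb Q_{\ge0}\lambda_b$. By Farkas' lemma over $\mathbb Q$, there is a rational linear functional $\sigma_a$ with $\sigma_a(\lambda_b)\ge0$ for all $b$ and $\sigma_a(\lambda_a)>0$.

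Let $\sigma$ be a positive integer multiple of $\sum_{a\in J}\sigma_a$ that clears denominators, extended linearly to $\mathbb R$. If $a\notin J$, apply $\sigma$ to a nonnegative relation $\sum n_b\lambda_b=0$ with $n_a>0$. This gives $w_a=0$. ∎

We keep $\sigma$, $w_0$ and the $w_a$ fixed from now on. They depend only on $\lambda$.

**Theorem 5.2.** *Let $(N_a,\omega_a)$, $1\le a\le m$, be complete finite-dimensional Kähler manifolds with logarithmic Kähler forms, and let $\lambda_0\in\mathbb R\setminus\{0\}$. Suppose that holomorphic germs $F_0:(M,p)\to\mathbb C^d$ and $F_a:(M,p)\to N_a$ satisfy*
$$\lambda_0\,i\partial\bar\partial\|F_0\|^2+\sum_{a=1}^m\lambda_aF_a^*\omega_a=\eta .$$
*Then $F_0$ and all $F_a$ with $a\in J$ continue holomorphically along every path starting at $p$.*

*Proof.* Passing to the universal cover, assume that $M$ is simply connected. By Theorem D and the monodromy theorem, the germs
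$$i\partial\bar\partial\|F_0\|^2\qquad\text{and}\qquad\sum_{a\in J}w_aF_a^*\omega_a$$
extend to real-analytic closed real $(1,1)$-forms on $M$. Apply Theorem C to $F_0$, and to the map $(F_a)_{a\in J}$ into the complete real-analytic Kähler manifold $\prod_{a\in J}(N_a,w_a\omega_a)$. ∎

Taking $F_0$ constant and $N_a=\mathbb P^{d_a}$ proves **Theorem A(1)**.

*Proof of the converse in Theorem A.* Let $F$ be a solution, and let $\sum n_b\lambda_b=0$ with $n_b\in\mathbb Z_{\ge0}$ and $n_a>0$. For any germ $g:(M,p)\to\mathbb P^1$, the maps $F'_b=F_b\otimes g^{\otimes n_b}$ form a solution. We have
$$F_a'^*\omega_{FS}=F_a^*\omega_{FS}+n_a\,g^*\omega_{FS}.$$
These forms take infinitely many values as $g$ varies, so A(2) fails.

A continuation of $F'_a$ stays in the image of the corresponding Segre–Veronese embedding of $\mathbb P^{d_a}\times\mathbb P^1$. It therefore gives a continuation of $g$. In a chart centred at $p$, take $g=[1:\sqrt{1-z_1/\epsilon}\,]$ with $\epsilon>0$ small. This germ does not continue along the segment from $0$ to $(\epsilon,0,\dots,0)$. So A(1) fails. ∎

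## 6. Finiteness

Let $X$ be a connected projective manifold, with conjugate manifold $\bar X$. For a holomorphic map $\pi:X\to\mathbb P^d$, let $I(\pi)$ be the effective divisor on $X\times\bar X$ defined, with multiplicities, by
$$\langle\pi(x),\pi(y)\rangle=0 .$$
Its support misses the diagonal. Hence it contains no slice $X\times\{y\}$ or $\{x\}\times\bar X$.

**Lemma 6.1.** *For holomorphic maps $\pi_a:X\to\mathbb P^{d_a}$ and integers $t_a$,*
$$\sum t_a\pi_a^*\omega_{FS}=0\iff\sum t_aI(\pi_a)=0 .$$

*Proof.* Fix $o\in X$. The expression
$$H_a(x,y)=\frac{\langle\pi_a(x),\pi_a(y)\rangle\,\langle\pi_a(o),\pi_a(o)\rangle}{\langle\pi_a(x),\pi_a(o)\rangle\,\langle\pi_a(o),\pi_a(y)\rangle}$$
is independent of the choice of lifts and is meromorphic on $X\times\bar X$. Near $(o,o)$, $\log H_a$ is the normalized kernel of $\pi_a^*\omega_{FS}$. So the left-hand condition says that $H=\prod H_a^{t_a}$ is identically $1$. Since $X\times\bar X$ is compact and $H(o,o)=1$, this is equivalent to $\operatorname{div}H=0$.

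With $I=\sum t_aI(\pi_a)$, we have
$$\operatorname{div}H=I-\big(I|_{X\times\{o\}}\big)\times\bar X-X\times\big(I|_{\{o\}\times\bar X}\big).$$
The components of the last two terms are unions of slices, while no component of $I$ contains a slice. Hence $\operatorname{div}H=0$ if and only if $I=0$. ∎

*Proof of Theorem A(2).* For a solution $F$, put $G_F=s\circ(F_b)_{b\in J}$, where $s$ is the Segre–Veronese embedding with weights $w_b$.

If $F,F'$ are solutions, then $\sum\lambda_b(F_b^*\omega_{FS}-F_b'^*\omega_{FS})=0$. The last assertion of Theorem D gives $G_F^*\omega_{FS}=G_{F'}^*\omega_{FS}$. So all the germs $G_F$ are congruent.

Fix one of them, $G$. Let $Y$ be the Zariski closure of its image. It is irreducible. Fix a projective resolution of singularities $\nu:X\to Y$, viewed also as a map to the ambient projective space.

For any solution $F$, write $G_F=T\circ G$ with $T$ projective unitary on the span of $Y$. The image of $s$ is Zariski closed, so it contains $T(Y)$. We obtain morphisms
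$$\pi_b=\operatorname{pr}_b\circ s^{-1}\circ T:Y\to\mathbb P^{d_b}\qquad(b\in J)$$
with $F_b=\pi_b\circ G$ and $\sum_{b\in J}w_b(\pi_b\nu)^*\omega_{FS}=\nu^*\omega_{FS}$. By Lemma 6.1,
$$\sum_{b\in J}w_b\,I(\pi_b\nu)=I(\nu).$$

Thus $0\le I(\pi_a\nu)\le I(\nu)$, and $I(\nu)$ is independent of $F$. So only finitely many divisors $I(\pi_a\nu)$ occur. By Lemma 6.1, only finitely many forms $(\pi_a\nu)^*\omega_{FS}$ occur.

Such a form determines $\pi_a^*\omega_{FS}$ on the dense Zariski open set $Y_0\subset Y$ over which $\nu$ is an isomorphism. Since $G^{-1}(Y_0)$ is dense near $p$, it determines $F_a^*\omega_{FS}$. By Calabi's rigidity theorem, it determines the congruence class of $F_a$. ∎

## 7. Proof of Theorem B

In cases (a)–(c) the germ of $\eta$ is logarithmic. Apply the last assertion of Theorem D to the relation $\sum\lambda_bF_b^*\omega_{FS}-\eta=0$, whose factors are $\lambda_1,\dots,\lambda_m,-1$. We get
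$$\sum_{b\in J}w_bF_b^*\omega_{FS}=w_0\,\eta .\tag{5}$$
Since $\eta$ is Kähler, $w_0\ge0$. If $w_0=0$, then $F_a$ is constant and we take $m_a=0$. In (a)–(c) we may therefore assume $w_0>0$.

**Case (a).** Centre the chart at $p$. After unitary transformations, write $F_b=[1:f_b]$ with $f_b(0)=0$. Put $g=\bigotimes_{b\in J}(1,f_b)^{\otimes w_b}$. Comparing normalized kernels in (5) gives
$$\langle g(z),g(w)\rangle=\prod_{b\in J}\big(1+\langle f_b(z),f_b(w)\rangle\big)^{w_b}=\left(\frac{h(z,\bar w)\,h(0,0)}{h(z,0)\,h(0,\bar w)}\right)^{w_0}.\tag{6}$$

Every linear functional on the span of the values of $g$ is a finite linear combination of the functionals $\langle\cdot,g(w)\rangle$. By (6), the components of $g$ are therefore rational functions. They include the components of all $f_b$ with $b\in J$.

Clear denominators to write $F_b=[P_b]$ with a polynomial vector $P_b$. Put $K_b(z,\bar w)=\langle P_b(z),P_b(w)\rangle$. Then (6) becomes
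$$\prod_{b\in J}K_b(z,\xi)^{w_b}=h(z,\xi)^{w_0}A(z)B(\xi)$$
with nonzero rational functions $A,B$. By unique factorization and the irreducibility of $h$,
$$K_a=h^{m_a}A_a(z)B_a(\xi)$$
for an integer $m_a\ge0$ and polynomials $A_a,B_a$. Hence $F_a^*\omega_{FS}=m_a\eta$ on a dense open subset of a neighbourhood of $p$, and so near $p$.

**Cases (b) and (c).** Let $\iota:M\to\mathbb P^N$ be the inclusion, with $\mathbb C^{N+1}$ carrying the chosen inner product. By (5) and Calabi's rigidity theorem, $G_F=T\circ\iota^{\otimes w_0}$ for a projective unitary map $T$ between the spans.

The right side is defined on all of $M$. By the identity theorem it takes values in the image of $s$. Therefore every $F_b$ with $b\in J$ extends to $M$. Lemma 6.1 gives
$$\sum_{b\in J}w_bI(F_b)=w_0I(\iota).$$
If $I(\iota)$ is reduced and irreducible, then $I(F_a)=m_aI(\iota)$ for an integer $m_a\ge0$. Lemma 6.1 then gives $F_a^*\omega_{FS}=m_a\eta$. It remains to check this property of the nonzero divisor $I(\iota)$.

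In case (b), note that every component $D$ of $I(\iota)$ projects onto $\bar M$. Otherwise, by dimension, $D=M\times Z$ for a hypersurface $Z\subset\bar M$, and $D$ would meet the diagonal. So $D$ meets every slice $M\times\{y\}$ and contains none.

A decomposition of $I(\iota)$ into two nonzero effective divisors would therefore restrict to such a decomposition of a hyperplane section of $M$. Each summand has positive degree, so its class modulo torsion is a positive integer multiple of the hyperplane class. Two such classes cannot add up to the hyperplane class. This proves (b).

In case (c), the sesquilinear forms on $\mathbb C^{N+1}$ cut out the hyperplane sections of the Segre embedding of $M\times\bar M$. This manifold is connected and has dimension at least two. By Bertini's theorem, the forms in a nonempty Zariski open set cut out reduced irreducible divisors. The Hermitian forms are a real form of the space of sesquilinear forms. Hence the exceptional Hermitian forms lie in a proper real algebraic subset. This proves (c).

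**Case (d).** Let $\Gamma$ be the compact group. Since $M$ is simply connected, $F_a$ extends to $M$ by Theorem A(1).

For $g$ in a small connected neighbourhood of the identity in $\Gamma$, the germ of $F\circ g$ at $p$ is again a solution. By Theorem A(2), the germ of $g^*F_a^*\omega_{FS}$ at $p$ takes finitely many values. Its Taylor coefficients depend continuously on $g$, so it is constant. By analyticity and the connectedness of $\Gamma$, the form $F_a^*\omega_{FS}$ is $\Gamma$-invariant.

An invariant closed real $(1,1)$-form on $M$ is determined by its cohomology class. Indeed, an exact one equals $i\partial\bar\partial u$. Averaging over $\Gamma$ makes $u$ invariant, and hence constant. Thus $L_a=F_a^*\mathcal O(1)$ determines $F_a^*\omega_{FS}$, and so it determines $F_a$ up to congruence. If all indices are noncancelling, (1) holds on $M$ and gives $2\pi\sum\lambda_ac_1(L_a)=[\eta]$.

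Conversely, let $(L_a)$ be globally generated line bundles satisfying this relation. Every line bundle on $M$ is $\Gamma$-equivariant. Let $F_a$ be the map defined by $H^0(M,L_a)$ with an invariant inner product. Then $\sum\lambda_aF_a^*\omega_{FS}$ is invariant and cohomologous to $\eta$, so it equals $\eta$. ∎

## 8. Two complements

**Infinite-dimensional projective targets.** Suppose all $\lambda_a$ are positive. Then Theorem A(1) remains true when some targets are $\mathbb P(\ell^2)$, by Theorem C applied to the weighted product.

If moreover $M$ is compact and simply connected, each extended $F_a$ has finite-dimensional span, because $H^0(M,F_a^*\mathcal O(1))$ is finite-dimensional. Theorems A(2) and B then apply as well.

For mixed signs, finite dimension is necessary. For a holomorphic function germ $g$ and $t>0$, the map
$$E_t(g)=\big[(t^{k/2}g^k/\sqrt{k!})_{k\ge0}\big]$$
pulls $\omega_{FS}$ back to $t\,i\partial\bar\partial|g|^2$. Thus $(E_{\sqrt2}(g),E_1(g))$ satisfies (1) with $\lambda=(1,-\sqrt2)$ and $\eta=0$ for every $g$, although both indices are noncancelling.

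**Bounded symmetric domains.** Give each irreducible bounded symmetric domain its canonical form $-i\partial\bar\partial\log\rho$, where the polynomial $\rho$ is the generic norm. These forms are logarithmic. Let $D$ and $\Omega_a$ be such domains, with $\dim D\ge2$, and suppose that germs $F_a:(D,p)\to\Omega_a$ satisfy
$$\sum\lambda_aF_a^*\omega_{\Omega_a}=\omega_D .$$
The positive-factor case of the main theorem of [Xi] (see also [Mo, YZ]) states that, if all $\lambda_a>0$, each nonconstant $F_a$ extends to a proper holomorphic embedding with $F_a^*\omega_{\Omega_a}=k_a\omega_D$ for a positive integer $k_a$.

For arbitrary real factors, Theorem D gives
$$\sum_{a\in J}w_aF_a^*\omega_{\Omega_a}=w_0\omega_D .$$
If some $F_a$ with $a\in J$ is nonconstant, then $w_0>0$, and this is an identity with positive factors. Hence the same conclusion holds for every nonconstant component with noncancelling index, whether or not the other indices cancel.
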